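\documentclass[11pt]{report}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\op}[1]{\textup{\texttt{#1}}}

\title{Nearly Optimal Bounds For The Convergence Time Of Hopfield Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a network of $n$ threshold neurons with symmetric weights.  Such a
Hopfield network performs local search on a quadratic function of $n$ bits, so
it settles within $2^n$ steps.  We examine how close to this bound it can come.
Earlier constructions take $2^{n/3}$ steps under parallel updates, and
$\Omega(2^{n/4})$ steps under every order of sequential updates.  We construct
networks that take $2^n/n^{O(1)}$ steps, with exactly one unstable neuron at
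each step.  This determines the worst-case convergence time up to a polynomial
factor for all update rules at once.  The same bound holds for the flip
heuristic for Max-Cut with positive weights.  For sequential updates a
polynomial loss is necessary, since we also show that steepest ascent always
stops within $O(2^n/n^{1/3})$ steps.  Finally, under the Strong Exponential
Time Hypothesis, the final state cannot be predicted in time
$2^{(1-\epsilon)n}$ for any $\epsilon>0$.
\end{abstract}

\chapter{Introduction}

\section{Problem Statement}

We want to know how long a Hopfield network can run before it settles.
A \emph{network} with $n$ neurons is a function
\[
 F(s)=\sum_{i<j}w_{ij}s_is_j+\sum_i w_is_i
\]
with integer weights, defined on \emph{states} $s\in\{0,1\}^n$.  When neuron $i$
is updated, it becomes $1$ if its input $w_i+\sum_{j\ne i}w_{ij}s_j$ is positive,
and $0$ if its input is negative.  Here $w_{ji}=w_{ij}$.  Equivalently, the
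neuron flips if doing so increases $F$.  Under \emph{sequential} updates a rule
selects one neuron at a time, and under \emph{parallel} updates all neurons act
together.

Sequential updating is the standard local search for quadratic binary
optimization.  It includes the \emph{flip heuristic} for Max-Cut, which moves
one vertex across the cut for as long as this makes the cut heavier.

No run contains more than $2^n$ distinct states, and exponentially long runs
have been known since the 1980s.  The known constructions spend several neurons
on each doubling of the running time, so they visit an exponentially small
fraction of the states.  Our goal is to decide whether this is inherent in
quadratic functions, that is, to find the base of the exponential in the
worst-case convergence time.  We show that the base is $2$.

\section{Definitions}

The \emph{gain} of a bit in a given state is the change in the function when
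that bit is flipped.  An \emph{ascent} is a sequence of flips of positive gain.
It is a \emph{steepest ascent} if each flip has the largest gain available.

A sequence of states $s^0,\ldots,s^L$ is a \emph{forced path} of length $L$ if
\begin{enumerate}
\item for each $t<L$, one bit has positive gain in $s^t$, flipping it gives
$s^{t+1}$, and every other bit has negative gain; and
\item every bit has negative gain in $s^L$.
\end{enumerate}
On a forced path, updating any set of neurons either does nothing or advances
one step.  Its length is therefore a lower bound for every update rule, whether
sequential, parallel or randomized.  A forced path is \emph{alternating} if its
flips are alternately from $0$ to $1$ and from $1$ to $0$.

We write $|s|$ for the number of ones in a bit string $s$.  Since $s_i^2=s_i$,
any integer polynomial of degree at most two defines a network, after its
constant term is dropped.

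\section{Results Summary}

Table \ref{table:results} compares our bounds with the best earlier bounds
known to us.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|}\hline
Update rule & Worst-case number of steps & Reference\\ \hline
any & $\le 2^n$ & trivial\\
parallel & $\ge 2^{n/3}$ & \cite{GO81,GM89}\\
every sequential rule & $\Omega(2^{n/4})$ & \cite{Papp}\\ \hline
parallel & $\ge 2^n/n^{O(1)}$ & Theorem \ref{thm:main}\\
every sequential rule & $\ge 2^n/n^{O(1)}$ & Theorem \ref{thm:main}\\
every rule for Max-Cut & $\ge 2^n/n^{O(1)}$ & Corollary \ref{cor:cut}\\
steepest ascent & $O(2^n/n^{1/3})$ & Theorem \ref{thm:upper}\\ \hline
\end{tabular}
\caption{Bounds for $n$ neurons or vertices.  Only updates that change the state
are counted.}
\label{table:results}
\end{table}

Our main result is Theorem \ref{thm:main}.  For every large $n$ it gives, in
polynomial time, a network with $n$ neurons and a forced path of length
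$2^n/n^{O(1)}$.  The weights have $O(n)$ bits.  This order is necessary, because
$F$ increases by at least one in each step.  Corollary \ref{cor:cut} transfers
the result to Max-Cut with positive weights.

In Section \ref{sec:predict} we make the network do useful work as it runs.
It follows that, under the Strong Exponential Time Hypothesis, no algorithm
predicts the final state exponentially faster than the trivial $2^n$ simulation.

In Section \ref{sec:upper} we show that forced paths have length
$O(2^n/\sqrt n)$, and that steepest ascents have length $O(2^n/n^{1/3})$.
The worst case is therefore $2^n/n^{\Theta(1)}$ for forced paths, for steepest
ascent, and for the shortest ascent to a local maximum.

\section{Organization of the paper}

Chapter \ref{ch:previous} reviews earlier work.  Chapter \ref{ch:programs}
introduces a class of programs and shows how to turn them into networks.
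Chapter \ref{ch:results} builds a counter in this class and proves our bounds.
Chapter \ref{ch:conclusion} lists the questions that remain.

\chapter{Previous work}\label{ch:previous}

\section{Hopfield networks}

Hopfield \cite{Hopfield} used the quadratic function $F$ to show that sequential
updates reach a stable state.  Goles and Olivos \cite{GO81} showed that parallel
updates reach a cycle of length at most two, and that this can take
exponentially long.  Goles and Mart\'inez \cite{GM89} give networks that need
$2^{n/3}$ parallel steps.  Haken and Luby \cite{HL88} proved an exponential bound
for the steepest rule.  \v{S}\'ima and Orponen \cite{SO03} survey these results.

Orponen \cite{Orponen} used a slowly converging network as a clock that drives a
general computation.  \v{S}\'ima, Orponen and Antti-Poika \cite{SOA} simulate any
convergent asymmetric network by a symmetric one that is larger by a constant
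factor.  We also let a counter pay for a computation.  However, a constant
factor in size changes the base of the exponential, so we can afford it only for
a control unit of $O(\log n)$ bits.

\section{Local search}

Sch\"affer and Yannakakis \cite{SY91} proved that finding a locally maximal cut
is PLS-complete, and that there are starting cuts from which every ascent to a
local maximum is exponentially long.  Reductions of this kind, going back to
Johnson, Papadimitriou and Yannakakis \cite{JPY}, keep two copies of a structure
and rewrite one while the other determines the objective.  We use this
principle several times.

Papp \cite{Papp} gives an explicit quadratic function, for $n\equiv1\pmod 4$, on
which every local search from the zero state takes $5\cdot2^{(n+3)/4}-n-8$ steps.
Much of the other work seeks exponential bounds on sparse instances.  Monien and
Tscheuschner \cite{MT10} treat Max-Cut with maximum degree four.  Kaznatcheev and
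Volgering \cite{KV26} treat cubic functions of pathwidth three, and Heimann, Hoang
and Hougardy \cite{HHH26} treat five-valued variables on a path.  These
constructions chain together gadgets of constant size, each of which doubles the
running time.  Our networks are dense, and do not have this form.

\section{Counters and upper bounds}

The lazy counters of Frandsen, Miltersen and Skyum \cite{FMS} and of Jansens
\cite{Jansens} spread a long carry over many small steps, directed by $O(\log n)$
extra bits.  Jansens also couples a short, fast counter to a long, slow one.  Our
counter uses both techniques.  In their bit probe model, a bit keeps its value
until it is written and can be read on request.  In a network neither property
is given, and every step must also increase one fixed quadratic function.

Spink \cite{Spink} proved that a quadratic function on $\{0,1\}^n$ has at most
$\binom{n}{\lfloor n/2\rfloor}$ strict local maxima.  Our upper bounds are derived
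from this theorem.

\chapter{Flowchart Programs}\label{ch:programs}

\section{The Program Model}

A \emph{program} acts on a string $y$ of \emph{working bits}, which are
partitioned into \emph{groups}.  The \emph{setting} $p_g$ of a group $g$ is the
number of ones in $g$ minus a fixed integer offset.  Initially every setting is
$0$ or $1$.  A group with a single bit has offset $0$, and we identify it with
that bit.  The program comes with an integer quadratic function $\Phi(y)$, its
\emph{potential}.

The program is a finite flowchart with a first instruction.  There are three
kinds of instruction.
\begin{itemize}
\item $\op{Test}(\lambda)$, where $\lambda$ is an affine function of $y$ with
integer coefficients.  It passes to one of two successors, according to whether
$\lambda(y)\ge0$.
\item $\op{Put}(g,c)$, where $c\in\{0,1\}$.  It has one successor.  If $p_g=c$ it
does nothing, and otherwise it flips the bit specified in (P1) below.
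\item \op{Halt}, which has no successor.
\end{itemize}
Some \op{Put} instructions are marked as \emph{paying}.  The program is
\emph{valid} if the following conditions hold for its run from the initial
string.  Gains refer to $\Phi$.
\begin{enumerate}
\item[(P1)] Whenever $\op{Put}(g,c)$ is executed on a string $y$ with $p_g=1-c$,
some bit of $g$ has non-negative gain and takes $y$ to a string $y'$ with
$p_g=c$.  Every other bit of $g$ that would take $y$ to setting $c$ has negative
gain in $y$.  Every other bit of $g$ that would take $y'$ to setting $1-c$ has
negative gain in $y'$.
\item[(P2)] Every directed cycle of the flowchart contains a paying instruction,
and every execution of a paying instruction strictly increases $\Phi$.
\end{enumerate}
For a group with a single bit, (P1) only asks that $\Phi$ does not decrease.
A valid program halts, since $\Phi$ is bounded.

\section{Assembling a network}

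\begin{thm}\label{thm:compile}
Given a valid program with $d$ working bits, $\Gamma$ groups and $N$
instructions, we can construct in polynomial time a network with at most
$d+3\Gamma+3N$ neurons, and the first state of an alternating forced path.  The
path has at least one step for each \op{Test} or \op{Put} executed.  Each
\op{Halt} has a neuron that is $1$ in the last state if and only if the program
stops there.  If the numbers defining the program have at most $\kappa$ bits,
then the weights have $O(\kappa+\log(d+N))$ bits.
\end{thm}

\begin{proof}
We add neurons that mark the current instruction, and neurons that lock each
group while it is not being written.

\textbf{Neurons.}  We form a directed graph with an \emph{entry node} for each
instruction.  A \op{Put} with entry $o$, whose successor has entry $o'$, gets two
new nodes and the path $o\to u\to v\to o'$.  A \op{Test} with entry $o$ gets two
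new nodes and the paths $o\to v^+\to o^+$ and $o\to v^-\to o^-$, where $o^+$ and
$o^-$ are the entries of its successors for $\lambda\ge0$ and $\lambda<0$.  By (P2)
no \op{Test} is its own successor, so there are no opposite arcs.  Each node $a$
has a neuron $\tau_a$.  The \emph{token} is the set of nodes with $\tau_a=1$.

Each working bit is a neuron.  Each group $g$ has three more neurons
$\alpha_g,\beta_g,\gamma_g$, called its \emph{latches}.

\textbf{Proper states.}  Let
\begin{align*}
\Pi={}&(|\tau|-1)(|\tau|-2)+\sum_{\{a,b\}\text{ not adjacent}}\tau_a\tau_b\\
&+\sum_g\Big[(p_g-\alpha_g)(p_g-\beta_g)+\beta_g(1-\alpha_g)
 +\gamma_g(1-\beta_g)\Big].
\end{align*}
Each product is a non-negative integer in every state.  Call a state
\emph{proper} if $\Pi=0$.  This holds exactly when the token is one node or two
adjacent nodes, and $\alpha_g\ge p_g\ge\beta_g\ge\gamma_g$ for every $g$.  In a
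proper state these four values are determined by their sum
$\theta_g\in\{0,\ldots,4\}$.  We say that $g$ is \emph{at rest} if
$\theta_g\in\{0,4\}$.

A flip between proper states either adds a neighbour to a one-node token, removes
a node from a two-node token, or changes some $\theta_g$ by one.  The changes
$0\leftrightarrow1$, $1\leftrightarrow2$, $2\leftrightarrow3$ and
$3\leftrightarrow4$ are made by $\alpha_g$, a working bit of $g$, $\beta_g$ and
$\gamma_g$, respectively.

\textbf{Weights.}  Deleting the arcs that leave paying instructions makes the
flowchart acyclic.  Number the instructions $1,\ldots,N$ in a topological order
of this acyclic graph.  Let $\pi(\{o\})$ be $30$ times the number of the
instruction with entry $o$.  For a \op{Put}, let $D=30N$ if it is paying, and
$D=0$ otherwise.  We define $\pi$ on the remaining tokens by its excess over
$\pi(\{o\})$:
\[
\begin{array}{ccccc|ccc}
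\{o,u\}&\{u\}&\{u,v\}&\{v\}&\{v,o'\}&\{o,v^\pm\}&\{v^\pm\}&\{v^\pm,o^\pm\}\\ \hline
1&2&27&28-D&29-D&0&1&2
\end{array}
\]
These values extend to a quadratic function $\pi(\tau)$.  Give $\tau_a$ the
coefficient $\pi(\{a\})$ and, for adjacent $a$ and $b$, give $\tau_a\tau_b$ the
coefficient $\pi(\{a,b\})-\pi(\{a\})-\pi(\{b\})$.

For an instruction $\op{Put}(g,c)$, define two affine functions by
$(\delta,q)=(4-\theta_g,\,p_g)$ if $c=1$, and $(\delta,q)=(\theta_g,\,1-p_g)$ if
$c=0$.  In a proper state $0\le\delta\le4$, and $q$ indicates whether $p_g=c$.  In
particular $q=1$ when $\delta=0$.  Choose $\varepsilon>0$, with $1/\varepsilon$ an
integer, such that $|\varepsilon(2\lambda(y)+1)|\le1/2$ for all tests and all $y$.
Let
\[
C=\pi(\tau)-3\sum_g(\alpha_g-\gamma_g)
 +\sum_{\op{Put}}\big[(2\tau_u-6\tau_v)\delta-D\tau_uq\big]
 +\varepsilon\sum_{\op{Test}}(\tau_{v^+}-\tau_{v^-})(2\lambda+1),
\]
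and let $F=-K\Pi+M\Phi+C$.  Here the integer $M$ exceeds $30N$ and the change in
$C$ under any flip.  The integer $K$ exceeds the change in $M\Phi+C$ under any
flip.  Sums of absolute values of coefficients give suitable choices of
$\varepsilon$, $M$ and $K$.  A flip from a proper state to an improper one has
negative gain, so we need only examine flips between proper states.

\textbf{The path.}  We start with the initial working bits, with all groups at
rest, and with the token on the entry of the first instruction.  We show that
from such a state the network is forced to execute one instruction and reach
another such state.

First consider a group at rest.  Only $\alpha_g$ or $\gamma_g$ can flip.  This
loses $3$ in the second term of $C$ and does not change $y$.  It gains at most $2$
in the third term, unless the token contains the node $v$ of a \op{Put} on $g$
with $\delta=4$.  That exception will arise only for the token $\{u,v\}$, which we
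examine separately.  In all other cases, groups at rest stay at rest.

Next, the token $\{o\}$ cannot move backwards.  Adding the node $v$ of a preceding
\op{Put} has gain at most $-1-6\delta$.  Adding a node $v^\pm$ of a preceding
\op{Test} has gain at most $-28+1/2$.  Hence all gains are negative at a \op{Halt}.

\textbf{Case \op{Test}.}  Let $\eta=\varepsilon(2\lambda(y)+1)$, so that
$0<|\eta|\le1/2$.  On the tokens $\{o\}$, $\{o,v^\pm\}$, $\{v^\pm\}$,
$\{v^\pm,o^\pm\}$, $\{o^\pm\}$, the values of $C-\pi(\{o\})$ are $0$, $\pm\eta$,
$1\pm\eta$, $2\pm\eta$, and at least $30$.  They increase strictly along the
correct branch, and the first step of the other branch has negative gain.

\textbf{Case \op{Put}.}  Leaving out the second term of $C$, which does not depend
on the token, the values of $C-\pi(\{o\})$ are as follows.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
\{o\}&0&\{v\}&28-D-6\delta\\
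\{o,u\}&1+2\delta-Dq&\{v,o'\}&29-D-6\delta\\
\{u\}&2+2\delta-Dq&\{o'\}&\ge30-D\\
\{u,v\}&27-4\delta-Dq&&
\end{array}
\]
On entry $\delta\in\{0,4\}$.  Also $Dq=0$, because a paying instruction always
flips a bit.  The four values on the left increase strictly, so the token is
forced to $\{u,v\}$.

While the token is $\{u,v\}$, removing $v$ has gain $6\delta-25<0$.  Removing $u$
has gain $1-2\delta-D(1-q)$, which is $1$ if $\delta=0$ and negative otherwise.
A latch flip of $g$ has gain at least $4-3$ if it decreases $\delta$, and at most
$-4+3$ if it increases $\delta$.  The working bit specified in (P1) has gain
\[
 M\big(\Phi(y')-\Phi(y)\big)+4-D>0,
\]
where we use (P2) if $D>0$.  Flipping it back has the opposite gain.  By (P1), any
other working bit that keeps the state proper decreases $\Phi$, and so has
negative gain by the choice of $M$.

Thus $\delta$ is forced down to $0$, and the working bits change as the
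instruction requires.  Now $q=1$, and the last four values are $27-D$, $28-D$,
$29-D$, and at least $30-D$.  The token is forced to $\{o'\}$, with all groups at
rest.

\textbf{Alternation.}  Replace the neurons $\alpha_g$ and $\beta_g$ by their
complements.  Token flips alternate between adding and removing a node.  The four
flips of a group come directly after $v$ is added, and for both values of $c$
their directions are now down, up, down, up.  So the path is alternating.
Multiplying $F$ by $1/\varepsilon$ gives integer weights of the stated size.
\end{proof}

\section{Generating a Max-Cut instance}

\begin{lemma}\label{lem:cut}
If a network with $n$ neurons has an alternating forced path of length $L$, then
the cut function of some graph with $n+2$ vertices and positive integer weights
has a forced path of length $L$.
\end{lemma}

\begin{proof}
Along the path, $|s|\in\{h,h+1\}$ for some $h$.  Let
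$F'=F-K(|s|-h)(|s|-h-1)$ with $K>0$.  This agrees with $F$ on the path and is no
larger elsewhere, so the path is still forced.  For large $K$, each $s_is_j$ has a
negative coefficient $-c_{ij}$ in $F'$.  Hence, up to a constant,
\[
 2F'=\sum_{i<j}c_{ij}(s_i+s_j-2s_is_j)+\sum_ic_is_i
\]
for some integers $c_i$.  The first sum is a cut function.  Add one vertex on side
$0$ and one on side $1$, and join vertex $i$ to them with weights $|c_i|+c_i+1$ and
$|c_i|+1$, respectively.  These edges contribute $c_is_i$ plus a constant.  Join the
two new vertices by an edge heavier than all other edges together, so that both
always have negative gain.
\end{proof}

\chapter{Slowly converging networks}\label{ch:results}

In this chapter we write a valid program that counts through $2^m/m^{O(1)}$ values
of $m$ data bits, using $O(\log m)$ other bits, groups and instructions.  There
are three difficulties.  We cannot afford latches for each data bit, so the
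potential must single out one bit and hold all the others.  We cannot afford a
test for each data bit, so they must be read indirectly.  Finally, a carry clears
many bits, and the potential must not fall while it does so.  We solve the first
problem with three moments of the data.  For the other two, we use the low-order
bits as workspace whenever a carry reaches the higher ones.  Throughout, $m$ is
sufficiently large.

\section{The potential}

The \emph{data bits} $x_0,\ldots,x_{m-1}$ form one group with offset
$w=\lfloor m/2\rfloor$.  Every other working bit is a group by itself.  These
other bits are flags, or belong to a constant number of \emph{registers}.  A
register holds a non-negative integer in $\ell$ bits, where $\ell=O(\log m)$ is
fixed later.

Define
\[
 m_0=12,\qquad b_j=\min\{\lfloor m_j/12\rfloor,\;m-m_j\},\qquad m_{j+1}=m_j+b_j,
\]
stopping at $m_J=m$.  Then $J=O(\log m)$.  For each \emph{level} $0\le j<J$, we divide
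the positions below $m_{j+1}$ into four parts:
\[
 X_j=[0,b_j),\qquad Y_j=[b_j,2b_j),\qquad
 \text{the \emph{reservoir} }[2b_j,m_j),\qquad Z_j=[m_j,m_{j+1}).
\]
We also write $X_j$, $Y_j$, $Z_j$ for the $b_j$-bit integers stored there, with the
lowest position least significant.  The blocks $Z_j$ are the digits of the
counter.  The other three parts are workspace, and overlap the lower digits.

The potential is
\[
 \Phi=R\,H+2^\ell G+E,
\]
where the integer $R$ exceeds the change in $2^\ell G$ under any flip.  The three
terms are as follows.

\textbf{The term $H$} holds the data in place.  Let $a_i=(1,i,i^2)$ and
$S=\sum_ix_ia_i$.  Define the symmetric bilinear form
$\langle \xi,\zeta\rangle=\xi_0\zeta_2+\xi_2\zeta_0-2\xi_1\zeta_1$, so that
\begin{equation}\label{eq:form}
 \langle a_i,a_k\rangle=(i-k)^2 .
\end{equation}
With four registers $U_1,U_2,V_1,V_2$, let $U=(w,U_1,U_2)$, $V=(w+1,V_1,V_2)$, and
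\[
 H=\langle S-U,\;S-V\rangle .
\]

\textbf{The term $G$} records the progress of the counter.  It uses flags $\varphi$,
$f_j$ and $e_j$ for $0\le j<J$.  With $W_j=2^{m_j-m_0}$, let
\[
 G=\varphi+\sum_{j=0}^{J-1}W_j\Big[(1-f_j-e_j)Z_j+e_jX_j
   +\varphi\big((2^{b_j}-1)f_j-e_j\big)\Big].
\]
The flags are \emph{at level $j$} if $f_i=1$ exactly for $i<j$, and $e_i=0$ for
$i\ne j$.  They will always be at some level.  Since
$1+\sum_{i<j}W_i(2^{b_i}-1)=W_j$, at level $j$ we have, for every $x$,
\begin{equation}\label{eq:G}
 G=\sum_{i>j}W_iZ_i+
 \begin{cases}W_j(Z_j+\varphi)&\text{if }e_j=0,\\ W_jX_j&\text{if }e_j=1.\end{cases}
\end{equation}
Every data bit has a non-negative coefficient in \eqref{eq:G}.  Call a position
\emph{free} if its coefficient is zero.  If $e_j=0$, all positions below $m_j$ are
free.  If $e_j=1$, all positions below $m_{j+1}$ outside $X_j$ are free.

\textbf{The term $E$} pays for the loops of the program.  With two registers $A,B$
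and two flags $\sigma,\rho$, let
\[
 E=(1-\sigma-\rho)A+\sigma B+2^\ell\rho(1-\varphi).
\]
All three terms are quadratic in the working bits.

\section{Tick and Recharge}

We describe our program by a number of \emph{statements} that does not depend on
$m$.  A statement is one of the following.
\begin{enumerate}
\item Increment or clear a register other than $A$ and $B$.
\item Execute one instruction from a list of length $O(\log m)$, selected by the
value of a register.  We call this an \emph{indexed} instruction.
\item Execute \op{Recharge}, defined below.
\end{enumerate}
Each statement is an acyclic flowchart with $O(\log m)$ instructions.  To
increment, we test the bits from the lowest upwards, clearing ones until we find a
zero and set it.  To select from a list, we use a chain of tests on the register.

These statements suffice for arithmetic on a constant number of integers of size
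$m^{O(1)}$, with $m^{O(1)}$ statements executed per operation.  To assign a register
a non-negative affine function of other bits, we clear it and increment it until a
test shows that it has reached that value.  An indexed test lets the function
depend on the level, which gives access to $m_j$ and $b_j$.  Products are formed by
repeated addition.  Registers other than $U_1,U_2,V_1,V_2,A,B$ do not occur in
$\Phi$, so writing them always satisfies (P1).  Our subroutines are not recursive,
and are expanded in place.

In front of every statement we insert a copy of \op{Tick}.

\begin{algorithm}[H]
\caption{Tick}
increment $B$\;
$\op{Put}(\sigma,1)$, marked as paying\;
increment $A$\;
$\op{Put}(\sigma,0)$\;
\end{algorithm}

\begin{algorithm}[H]
\caption{Recharge}
$\op{Put}(\rho,1)$\;
clear $A$ and clear $B$\;
$\op{Put}(\varphi,1)$\;
$\op{Put}(\rho,0)$\;
\end{algorithm}

\begin{lemma}\label{lem:tick}
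Let $A=B=\sigma=\rho=0$ initially.  Suppose that \op{Recharge} is called only with
the flags at level $0$ and $e_0=\varphi=0$, and that it occurs among any $2^\ell-1$
consecutive executed statements.  Then (P2) holds, and (P1) holds inside \op{Tick}
and \op{Recharge}.  No other instruction changes $E$.
\end{lemma}

\begin{proof}
Outside these two procedures we always have $A=B$ and $\sigma=\rho=0$, so $E=A$.  By
assumption $A$ and $B$ never overflow.

In \op{Tick}, each register is incremented while its coefficient in $E$ is zero.
Setting $\sigma$ has gain $B-A=1$, and clearing it has gain $A-B=0$.  Statements and
copies of \op{Tick} are acyclic, so every cycle of the flowchart passes through a
whole \op{Tick}, and hence through a paying instruction.

In \op{Recharge}, setting $\rho$ has gain $2^\ell-A>0$.  Both registers then have
coefficient zero while they are cleared.  Setting $\varphi$ decreases $E$ by $2^\ell$
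and, by \eqref{eq:G}, increases $G$ by $W_0=1$.  So its gain is $0$.  Clearing $\rho$ has
gain $A=0$.
\end{proof}

\section{Move}

All changes to the data are made by the next procedure, which moves a one from
position $k$ to position $i$.

\begin{algorithm}[H]
\caption{Move$(k,i)$}
$V\leftarrow U+a_i$\;
$\op{Put}(\text{data},1)$\;
$U\leftarrow V-a_k$\;
$\op{Put}(\text{data},0)$\;
\end{algorithm}

\begin{lemma}\label{lem:move}
Suppose that $U=S$, $x_k=1$, $x_i=0$, and position $k$ is free.  Then
$\op{Move}(k,i)$ satisfies (P1).  It sets $x_i$, clears $x_k$, changes no other data
bit, and ends with $U=S$.
\end{lemma}

\begin{proof}
While $U=S$ we have $H=0$ for every $V$, so line 1 does not change $\Phi$.

In line 2 we have $V=U+a_i$.  By \eqref{eq:form}, setting a bit $x_t$ when $S=U$
changes $H$ from $0$ to
\[
 \langle a_t,\;a_t-a_i\rangle=-(t-i)^2 .
\]
Clearing a bit $x_t$ when $S=V$ changes $H$ from $0$ to
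\[
 \langle a_i-a_t,\;-a_t\rangle=-(t-i)^2 .
\]
For $t\ne i$ both flips have negative gain, by the choice of $R$.  Setting $x_i$
keeps $H=0$ and does not decrease $G$.  So (P1) holds, $x_i$ is set, and now $S=V$.

While $S=V$ we have $H=0$ for every $U$, so line 3 does not change $\Phi$.  In line 4
we have $V=U+a_k$, and the same two identities hold with $k$ in place of $i$.
Clearing $x_k$ does not change $G$, since $k$ is free.  So (P1) holds, $x_k$ is
cleared, and $S=U$.
\end{proof}

\section{Copy and Erase}

Since \op{Move} preserves the number of ones, the workspace needs a supply of both
ones and zeros.  For $0\le j\le J$ let
\[
 I_j=\big[\lfloor m_j/4\rfloor,\;m_j-\lfloor m_j/4\rfloor\big].
\]
We say that the data has \emph{shape $j$} if the number $h$ of ones below position
$m_{j+1}$ lies in $I_{j+1}$, and the reservoir of level $j$ consists of a \emph{run}
of $r$ ones followed by zeros.  We keep $j$ and $r$ in registers.  Because
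$3b_j\le\lfloor m_j/4\rfloor\le\lfloor m_{j+1}/4\rfloor$,
\begin{equation}\label{eq:room}
 h\in I_{j+1}\quad\text{implies}\quad 3b_j\le h\le m_j-2b_j .
\end{equation}
Thus $r=h-|X_j|-|Y_j|-|Z_j|$ lies between $0$ and the length of the reservoir,
whatever the contents of $X_j$, $Y_j$ and $Z_j$.

We can therefore \emph{raise} any bit of these three blocks that is known to be
$0$, by moving the last one of the run to it.  We can \emph{lower} any free bit of
them that is known to be $1$, by moving it to the end of the run.  Both operations
update $r$ and preserve the shape.  We use them only when the reservoir is free,
so Lemma \ref{lem:move} applies.

In the next two procedures, $P$ and $Q$ stand for $X_j$ or $Z_j$.  Each comparison is a
single test, indexed by $j$.

\begin{algorithm}[H]
\caption{Copy$(P,Q)$}
\KwIn{distinct blocks $P$ and $Q$, where $Q$ is free and $Q=0$}
\For{$t=b_j-1,\ldots,0$}{
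 raise bit $t$ of $Q$\;
 \If{$Q>P$}{lower bit $t$ of $Q$\;}
}
\end{algorithm}

\begin{algorithm}[H]
\caption{Erase$(P)$}
\KwIn{a free block $P$, where $Y_j$ is free and $Y_j=0$}
\For{$t=b_j-1,\ldots,0$}{
 raise bit $t$ of $Y_j$\;
 \If{$P\ge Y_j$}{lower bit $t$ of $P$\;}
 lower bit $t$ of $Y_j$\;
}
\end{algorithm}

\begin{lemma}\label{lem:copy}
In shape $j$, with a free reservoir, both procedures satisfy (P1).  \op{Copy} ends
with $Q=P$, and its tests reveal the bits of $P$ from the highest to the lowest.
\op{Erase} ends with $P=Y_j=0$.
\end{lemma}

\begin{proof}
At the test in \op{Copy}, $Q$ agrees with $P$ above bit $t$, has bit $t$ set, and is zero
below it.  So $Q>P$ if and only if bit $t$ of $P$ is $0$.  At the test in \op{Erase},
$P<2^{t+1}$ and $Y_j=2^t$.  So $P\ge Y_j$ if and only if bit $t$ of $P$ is $1$.  In both
procedures only zeros are raised, and only free ones are lowered.
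\end{proof}

Given the higher digits, call a value of $Z_j$ \emph{admissible} if
$w-\sum_{i\ge j}|Z_i|\in I_j$.  In shape $j$ this means
$\mathit{lo}\le|Z_j|\le\mathit{hi}$, where $\mathit{lo}=h-\max I_j$ and
$\mathit{hi}=h-\min I_j$.  The \emph{successor} of $Z_j$ is the next larger admissible
value, if there is one.

\begin{lemma}\label{lem:next}
Suppose that the data has shape $j$, the flags are at level $j$, and
$e_j=X_j=Y_j=0$.  Each of the following can be done by executing $m^{O(1)}$
statements, while satisfying (P1).
\begin{enumerate}
\item If $Z_j=0$, write the least admissible value into $Z_j$.
\item Decide whether $Z_j$ has a successor, leaving the data as it was.
\item If $Z_j$ has a successor, write it into $X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $h\in I_{j+1}$ we get $\mathit{lo}\le b_j$ and $\mathit{hi}\ge0$, so an admissible
value exists.  The least one has its lowest $\max\{0,\mathit{lo}\}$ bits set.  When
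$Z_j=0$ we know $h=r$, and we raise these bits.

For the other two parts, $\op{Copy}(Z_j,X_j)$ followed by $\op{Erase}(X_j)$ scans the
bits of $Z_j$ from the top and restores the data.  One scan counts $|Z_j|$, and so gives
$h=r+|Z_j|$.

A larger value first differs from $Z_j$ at a bit $t$ where $Z_j$ has a zero.  Let $k$ be
one more than the number of ones of $Z_j$ above $t$.  An admissible value with this
first difference exists if and only if $k\le\mathit{hi}$ and $k+t\ge\mathit{lo}$.  A
second scan finds the lowest such $t$ and its $k$, or shows that there is none.  To
write the successor, we run $\op{Copy}(Z_j,X_j)$ on the bits above $t$ only.  We then raise
bit $t$ and the lowest $\max\{0,\mathit{lo}-k\}$ bits of $X_j$.
\end{proof}

\section{BalancedCounter}

A tuple $(Z_{J-1},\ldots,Z_0)$ is \emph{admissible} if each of its digits is.  Our
program lists the admissible tuples.

Initially $j=J-1$, the flags are at level $j$, and $e_j=\varphi=0$.  The data is a run
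of $r=w$ ones starting at position $2b_j$.  It has shape $j$, by \eqref{eq:room} and
$w\in I_J$.  We set $U=S$, and all remaining registers and flags to zero.  To
\emph{slide} the run, we repeatedly move the one at either end of it to the position
just past its other end.

\begin{algorithm}[H]
\caption{BalancedCounter}
write the least admissible value into $Z_j$\;
\While{true}{
 \While{$j>0$}{
  slide the run to start at $2b_{j-1}$, then $\op{Put}(f_{j-1},0)$\nllabel{l:down}\;
  $j\leftarrow j-1$\;
  write the least admissible value into $Z_j$\;
 }
 \op{Recharge}\nllabel{l:recharge}\;
 \While{$Z_j$ has no successor}{
  \If{$j=J-1$}{\op{Halt}\;}
  $\op{Put}(f_j,1)$, then $\op{Erase}(Z_j)$\nllabel{l:up}\;
  slide the run to start at $2b_{j+1}$\;
  $j\leftarrow j+1$\;
 }
 write the successor of $Z_j$ into $X_j$\;
 $\op{Put}(e_j,1)$, then $\op{Put}(\varphi,0)$\nllabel{l:switch}\;
 $\op{Erase}(Z_j)$, then $\op{Copy}(X_j,Z_j)$\nllabel{l:rewrite}\;
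 $\op{Put}(e_j,0)$, then $\op{Erase}(X_j)$\nllabel{l:back}\;
}
\end{algorithm}

\begin{lemma}\label{lem:valid}
For a suitable $\ell=O(\log m)$, \op{BalancedCounter} is a valid program with
$m+O(\log m)$ working bits and $O(\log m)$ groups and instructions.  It executes line
\ref{l:recharge} once for each admissible tuple, with that tuple stored in the data.
\end{lemma}

\begin{proof}
We maintain the following invariant at the test of each of the three loops.  The
data has shape $j$, the flags are at level $j$, $e_j=X_j=Y_j=0$, $U=S$, and
$Z_{J-1},\ldots,Z_j$ are admissible.  The flag $\varphi$ is $1$ from line
\ref{l:recharge} until line \ref{l:switch}, and $0$ at other times.

\textbf{Moving down.}  In line \ref{l:down}, the run contains all the ones below
$m_j$, so $r\in I_j$ because $Z_j$ is admissible.  By \eqref{eq:room} the run fits in the
reservoir of level $j-1$.  The slide uses only positions below $m_j$, which are free.
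It gives shape $j-1$ with $X_{j-1}=Y_{j-1}=Z_{j-1}=0$.  Since $\varphi=0$, clearing
$f_{j-1}$ changes $G$ by $W_{j-1}Z_{j-1}=0$.  Lemma \ref{lem:next} then restores the
invariant.

\textbf{Moving up.}  In line \ref{l:up} we have $\varphi=1$, so setting $f_j$ changes $G$ by
$W_j(2^{b_j}-1-Z_j)\ge0$.  The flags are now at level $j+1$, and all positions below
$m_{j+1}$ are free.  The data still has shape $j$, so Lemma \ref{lem:copy} lets us erase
$Z_j$.  The run then contains all the ones below $m_{j+1}$.  Its length lies in $I_{j+1}$,
and so is at most $m_{j+1}-2b_{j+1}$.  Hence it fits in the reservoir of level $j+1$.  The
number of ones below $m_{j+2}$ lies in $I_{j+2}$, because $Z_{j+2}$ is admissible or
$j+2=J$.  So the slide gives shape $j+1$.

\textbf{Advancing a digit.}  In line \ref{l:switch}, by \eqref{eq:G}, setting $e_j$ changes
$G$ by $W_j(X_j-Z_j-1)\ge0$.  Clearing $\varphi$ then leaves $G$ unchanged.  Now $Z_j$, $Y_j$ and
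the reservoir are free, so Lemma \ref{lem:copy} applies to line \ref{l:rewrite}.  In line
\ref{l:back}, clearing $e_j$ changes $G$ by $W_j(Z_j-X_j)=0$.  This makes $X_j$ free, and it is
erased.

Thus the invariant holds, and (P1) holds outside \op{Tick} and \op{Recharge}.  The
program starts from the least admissible tuple.  In each round it advances the lowest
digit that has a successor, and resets the digits below it to their least admissible
values.  So it lists all admissible tuples in lexicographic order.

There is a constant $c$, not depending on $\ell$, such that at most $m^c$ consecutive
statements are executed without a \op{Recharge}, and all registers other than $A$ and $B$
stay below $m^c$.  Take the least $\ell$ with $2^\ell>m^c+1$.  Then Lemma \ref{lem:tick}
applies, and the program is valid.  It has $O(J)$ flags, a constant number of registers,
and a constant number of statements, which gives the stated size.
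\end{proof}

\begin{lemma}\label{lem:count}
There are at least $2^m/(8m^{24})$ admissible tuples.
\end{lemma}

\begin{proof}
Let $k$ be the least even integer with $k\ge32\ln m$, so that $2^k\le4m^{23}$.  Fix the
first $k$ bits of $x$ to $0101\cdots01$, and choose the others uniformly at random.  The
value $w$ is a most likely value of $|x|$, so $|x|=w$ with probability at least $1/m$.

If $m_j\le k$, the number of ones below $m_j$ lies in $I_j$.  If $m_j>k$, this number has
mean $m_j/2$, and it must deviate by more than $m_j/4$ to leave $I_j$.  By Hoeffding's
inequality this has probability at most $2e^{-m_j/8}\le2m^{-4}$.  So with probability at
least $1/m-2m^{-3}\ge1/(2m)$, the digits of $x$ form an admissible tuple.  Different
choices give different tuples, since $k\ge m_0$.  This yields at least $2^{m-k}/(2m)$
tuples.
\end{proof}

\begin{thm}\label{thm:main}
There is a constant $c$ such that, for every sufficiently large $n$, some network with
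$n$ neurons has an alternating forced path of length at least $2^n/n^c$.  Its weights
have $O(n)$ bits.  The network and the first state of the path can be constructed in
time polynomial in $n$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:compile} to \op{BalancedCounter}, whose coefficients have $O(m)$
bits.  By Lemmas \ref{lem:valid} and \ref{lem:count}, we get at most $m+c'\log_2 m$ neurons
for some constant $c'$, and an alternating forced path of length at least
$2^m/(8m^{24})$.  Take $m=n-\lceil c'\log_2 n\rceil$.  To reach exactly $n$ neurons, add
isolated neurons with value $0$ and weight $w_i=-1$.
\end{proof}

\begin{corollary}\label{cor:cut}
For every sufficiently large $n$, there is a graph with $n$ vertices and positive integer
weights, and a cut from which the flip heuristic takes $2^n/n^{O(1)}$ steps under every
pivot rule.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:cut} to the network of Theorem \ref{thm:main} with $n-2$ neurons.
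\end{proof}

\section{Predicting the final state}\label{sec:predict}

A randomized algorithm of Aldous \cite{Aldous} finds \emph{some} local maximum of any
function on $\{0,1\}^n$ with $2^{n/2}n^{O(1)}$ expected evaluations.  We now give evidence
that finding the one which the network actually reaches is harder.

The Strong Exponential Time Hypothesis (SETH) \cite{IP01} states that there is no
$\epsilon>0$ such that, for all $k$, $k$-SAT on $v$ variables can be solved in time
$O(2^{(1-\epsilon)v})$.  We use the sparsification lemma \cite{IPZ}: for fixed $k$ and
$\eta>0$, a $k$-CNF formula on $v$ variables can be rewritten, in time $2^{\eta v}v^{O(1)}$, as
a disjunction of at most $2^{\eta v}$ $k$-CNF formulas with $O(v)$ clauses on the same
variables.

\begin{thm}\label{thm:seth}
Assume SETH, and let $\epsilon>0$.  No algorithm running in time $O(2^{(1-\epsilon)n})$ can
compute the last state of a forced path, given its first state and a network with $n$
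neurons and weights of $O(n)$ bits.
\end{thm}

\begin{proof}
Consider a $k$-CNF formula with $v$ variables and $O(v)$ clauses.  Let $m=v+12$, and
identify the variables with the bits of $Z_0,\ldots,Z_{J-1}$.  We extend
\op{BalancedCounter} so that it evaluates the formula after each \op{Recharge}, and goes
to a separate \op{Halt} if the formula is true.

Choose $s=O(\sqrt v)$ such that $s^2$ is at least $m$ and at least $k$ times the number of
clauses.  Add a string $T$ of $s$ single-bit groups that do not occur in $\Phi$.  Allow
indexed instructions to have lists of length $O(s)$, so that any bit of $T$ can be read or
written.  We need two kinds of access.
\begin{enumerate}
\item To read a variable, divide the data into at most $s$ segments of at most $s$ bits.
Clear $T$, and copy the relevant segment into it by the comparisons of \op{Copy}, using a
test indexed by the segment.  The bits of $T$ are written directly with \op{Put}.  Then
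test the relevant bit of $T$.
\item To read the formula, pad each clause to $k$ literals by repetition, and list the
literals in an $s\times s$ table $(L_{ab})$ of integers in $[0,2m)$.  When $T$ has its only
one in position $b$, the affine function $\sum_tL_{at}T_t$ equals $L_{ab}$.  A test indexed by
$a$ lets us assign this value to a register.
\end{enumerate}
The evaluation is described by a constant number of statements, and executes $m^{O(1)}$ of
them.  Apart from its copies of \op{Tick}, it writes no bit that occurs in $\Phi$.  So the
program remains valid for a suitable $\ell=O(\log m)$.  Theorem \ref{thm:compile} gives a
network with $v+O(\sqrt v)$ neurons whose last state tells us whether an admissible tuple
satisfies the formula.

To cover all assignments we use Knuth's balancing method \cite{Knuth}.  If we complement
longer and longer prefixes of $Z_j$, its number of ones moves in unit steps from $|Z_j|$ to
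$b_j-|Z_j|$.  It therefore passes through
$\lfloor m_{j+1}/2\rfloor-\lfloor m_j/2\rfloor$, which is $\lfloor b_j/2\rfloor$ or
$\lceil b_j/2\rceil$.  If every block has this number of ones, then
$w-\sum_{i\ge j}|Z_i|=\lfloor m_j/2\rfloor\in I_j$ for all $j$, and the tuple is admissible.
So it suffices to try all $2^{O(\log^2v)}$ choices of prefixes, negating the corresponding
variables in the formula.

We may assume $\epsilon<1$.  Sparsify with $\eta=\epsilon/2$.  The supposed algorithm then
solves $k$-SAT in time $2^{(1-\epsilon/2)v+o(v)}$ for every $k$, contrary to SETH.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We finish by showing that the polynomial factor in Theorem \ref{thm:main} cannot be
removed.  For a state $s$, let $\nu(s)$ be the number of bits with non-negative gain.

\begin{lemma}\label{lem:few}
For an integer $1\le k\le n/2$, a network with $n$ neurons has $O(2^n\sqrt{k/n})$ states with
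$\nu(s)\le k$.
\end{lemma}

\begin{proof}
Choose a random set of $t=\lfloor n/(2k)\rfloor$ coordinates.  It partitions the states into
$2^{n-t}$ subcubes of dimension $t$.  If $\nu(s)\le k$, then with probability at least
$1-kt/n\ge1/2$ all the chosen coordinates have negative gain in $s$.  In that case $s$ is a
strict local maximum of its subcube.  By Spink's theorem \cite{Spink}, each subcube has at
most $\binom{t}{\lfloor t/2\rfloor}\le2^t/\sqrt t$ strict local maxima.  Taking expectations,
at most $2^{n+1}/\sqrt t$ states have $\nu(s)\le k$.
\end{proof}

\begin{thm}\label{thm:upper}
In a network with $n$ neurons, every forced path has length $O(2^n/\sqrt n)$, and every
steepest ascent has length $O(2^n/n^{1/3})$.
\end{thm}

\begin{proof}
The first claim is Lemma \ref{lem:few} with $k=1$.

Let $s^0,\ldots,s^L$ be a steepest ascent.  For $t<L$, a neighbour $s$ of $s^t$ with
$F(s)\ge F(s^t)$ has its value in the interval $[F(s^t),F(s^{t+1})]$.  A number lies in at
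most two of these intervals, so $\sum_{t<L}\nu(s^t)\le2^{n+1}$.  Thus at most $2^{n+1}/k$
indices $t<L$ have $\nu(s^t)>k$.  By Lemma \ref{lem:few}, there are $O(2^n\sqrt{k/n})$ other
indices.  Take $k=\lceil n^{1/3}\rceil$.
\end{proof}

\chapter{Conclusion}\label{ch:conclusion}

\section{Summary}

A Hopfield network with $n$ neurons can be forced through a $1/n^{O(1)}$ fraction of its
states, with no choice at any step.  The trivial bound of $2^n$ is therefore tight up to a
polynomial factor, for parallel updates, for every sequential rule, and for the flip
heuristic for Max-Cut.  For forced paths and for steepest ascent the worst case is
$2^n/n^{\Theta(1)}$.

\section{Future work}

We have not optimized the constant $c$ in Theorem \ref{thm:main}.  Theorem \ref{thm:upper}
shows that $c\ge1/2$.  What is the best exponent?

For parallel updates, and for the longest ascent, we have no upper bound better than
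$2^n$.  Can such a run visit a constant fraction of the states?

In our networks every pair of data bits interacts.  How does the base of the exponential
depend on the maximum degree, when the degree is bounded?

\begin{thebibliography}{99}

\bibitem{Aldous} D. Aldous. Minimization algorithms and random walk on the $d$-cube.
\emph{Annals of Probability} 11 (1983).

\bibitem{FMS} G. S. Frandsen, P. B. Miltersen and S. Skyum. Dynamic word problems.
\emph{Journal of the ACM} 44 (1997).

\bibitem{GM89} E. Goles and S. Mart\'inez. Exponential transient classes of symmetric
neural networks for synchronous and sequential updating. \emph{Complex Systems} 3 (1989),
589--597.

\bibitem{GO81} E. Goles and J. Olivos. The convergence of symmetric threshold automata.
\emph{Information and Control} 51 (1981).

\bibitem{HL88} A. Haken and M. Luby. Steepest descent can take exponential time for
symmetric connection networks. \emph{Complex Systems} 2 (1988), 191--196.

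\bibitem{HHH26} S. Heimann, H. P. Hoang and S. Hougardy. Exponential local search in
bounded-occurrence MAX-CSP. arXiv:2610.16898, 2026.

\bibitem{Hopfield} J. J. Hopfield. Neural networks and physical systems with emergent
collective computational abilities. \emph{Proceedings of the National Academy of
Sciences} 79 (1982).

\bibitem{IP01} R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT.
\emph{Journal of Computer and System Sciences} 62 (2001).

\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly
exponential complexity? \emph{Journal of Computer and System Sciences} 63 (2001).

\bibitem{Jansens} D. Jansens. \emph{Improved Methods for Generating Quasi-Gray Codes}.
Master's thesis, Carleton University, 2010. arXiv:1010.0905.

\bibitem{JPY} D. S. Johnson, C. H. Papadimitriou and M. Yannakakis. How easy is local
search? \emph{Journal of Computer and System Sciences} 37 (1988).

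\bibitem{KV26} A. Kaznatcheev and W. Volgering. All ascents exponential from valued
constraint graphs of pathwidth three. arXiv:2601.16156, 2026.

\bibitem{Knuth} D. E. Knuth. Efficient balanced codes. \emph{IEEE Transactions on
Information Theory} 32 (1986).

\bibitem{MT10} B. Monien and T. Tscheuschner. On the power of nodes of degree four in the
local max-cut problem. \emph{Proceedings of CIAC}, 2010.

\bibitem{Orponen} P. Orponen. The computational power of discrete Hopfield nets with hidden
units. \emph{Neural Computation} 8 (1996).

\bibitem{Papp} D. Papp. On the complexity of local search in unconstrained quadratic binary
optimization. \emph{SIAM Journal on Optimization} 26 (2016). arXiv:math/0701184.

\bibitem{SY91} A. A. Sch\"affer and M. Yannakakis. Simple local search problems that are
hard to solve. \emph{SIAM Journal on Computing} 20 (1991).

\bibitem{SO03} J. \v{S}\'ima and P. Orponen. General-purpose computation with neural
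networks: a survey of complexity theoretic results. \emph{Neural Computation} 15 (2003),
2727--2778.

\bibitem{SOA} J. \v{S}\'ima, P. Orponen and T. Antti-Poika. On the computational complexity
of binary and analog symmetric Hopfield nets. \emph{Neural Computation} 12 (2000).

\bibitem{Spink} H. Spink. Local maxima of quadratic Boolean functions.
\emph{Combinatorics, Probability and Computing} 25 (2016). arXiv:1310.1570.

\end{thebibliography}
\end{document}
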